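\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PC}{\textsc{Pure-Circuit}}

\title{Stationary Equilibria in Markov Games under the Minty Property:\\
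Exact Computation with a Single Controller, and Hardness Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Panageas, Farina and Sandholm showed that optimistic policy gradient reaches a stationary $\epsilon$-Nash equilibrium in $O(1/\epsilon^2)$ iterations in Markov games that have a \emph{single controller} and a \emph{nonnegative sum of regrets}, a Minty-type property of the value functions. Under the same hypotheses and with the same feedback, we compute an \emph{exact} stationary Nash equilibrium in polynomial time, by a centralized algorithm. The termination probability and the initial distribution enter the running time only through their bit lengths. We then show that the controller hypothesis cannot be dropped. Without it the problem is $\PPAD$-hard at inverse-polynomial precision, even with a constant number of players, two actions each, a constant termination probability, and a deterministic profile that satisfies the Minty inequality pointwise. Finally, we show that equilibrium collapse cannot replace the regret hypothesis, which corrects a claim of that work.
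\end{abstract}

\section{Introduction}

Markov games~\citep{Shapley53} describe agents whose actions determine both their rewards and the next state of a shared environment. The simplest way to play such a game is through a \emph{stationary} policy, which consults only the current state. Stationary Nash equilibria (NE) always exist, but finding one is $\PPAD$-hard already for two players who take turns~\citep{DGZ23,JMS23}. Efficient algorithms therefore need structure.

In normal-form games, the \emph{Minty property} is such a structure. It asks for one profile $y$ such that, whatever is being played, the players' gains from switching unilaterally to $y$ have a nonnegative sum. It suffices for computing an $\epsilon$-NE in time polynomial in $\log(1/\epsilon)$~\citep{AFSZ25}. In Markov games the gradient version of this property fails even in the two-player zero-sum case~\citep{DFG20}, but the version stated for value functions holds there. \citet{APFS24} made the latter, and an averaged form of it, the basis of their main theorem. If the averaged form holds and one player controls all transitions, then a rescaled optimistic gradient method finds a stationary $\epsilon$-NE in $O(1/\epsilon^2)$ iterations. The hidden factor is polynomial in the size of the game, the expected horizon, and quantities that measure how well the initial distribution covers the states.

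Two questions remain. How far can this bound be improved? And is the single controller needed, given that the motivating example of two-player zero-sum games is tractable without it?

\subsection{Our results}

Our first result removes the dependence on $\epsilon$ altogether.

\begin{theorem}[Informal; precise version in Theorem~\ref{thm:exact}]
In a single-controller Markov game with a nonnegative sum of regrets, an exact stationary Nash equilibrium can be computed in polynomial time from gradients and state visitations.
\end{theorem}

The running time is logarithmic in the horizon and in the inverse of the smallest initial probability, and no distribution mismatch coefficient appears. The hypothesis is also weaker than before, since the regrets may be summed with unknown positive weights. On an arbitrary single-controller game, the algorithm returns either an equilibrium or a certificate that the hypothesis fails. Unlike optimistic gradient descent, it is centralized.

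One would most like to have such a theorem for arbitrary transitions, even with a running time polynomial in $1/\epsilon$. Our second and main technical result rules this out.

\begin{theorem}[Informal; precise version in Theorem~\ref{thm:hard}]
Computing a stationary $\epsilon$-Nash equilibrium for inverse-polynomial $\epsilon$ is $\PPAD$-hard in Markov games whose value functions satisfy the Minty property. This holds with a constant number of players, two actions each, and a constant expected horizon.
\end{theorem}

\citet{APFS24} asked when this property, which they express as a variational inequality weighted by visitation ratios, ensures tractability. The theorem shows that it does not do so by itself. It also separates Markov games from normal-form games, where the property is enough.

Earlier hardness results for games with \emph{equilibrium collapse}~\citep{PZO23} might seem to imply this theorem, because \citet{APFS24} state that collapse implies a nonnegative sum of regrets. That implication is false, and we give a one-state counterexample. In fact, collapse together with a single controller is still $\PPAD$-hard (Proposition~\ref{prop:collapse}). Their formal theorem assumes the regret condition directly and is unaffected.

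\section{Preliminaries on Markov Games}

\paragraph{Markov games} A game has players $[n]=\{1,\dots,n\}$, a finite state set $\cS$, finite action sets $\cA_i$, rewards $R_i(s,a)\in[-1,1]$, and transition probabilities $P(s'\mid s,a)$. At every step it terminates with probability $1-\sum_{s'}P(s'\mid s,a)\ge\zeta>0$. The initial distribution $\rho$ has full support. The game has a \emph{single controller}, taken to be player $1$, if $P$ depends on $a$ only through $a_1$.

\paragraph{Policies and values} All policies are stationary, $x_i\in\Delta(\cA_i)^{\cS}$, and a \emph{profile} $x=(x_1,\dots,x_n)$ is played independently. We write $V_i^x(s)$ for the expected total reward from $s$, and $V_i(x)=\E_{s\sim\rho}V_i^x(s)$. The expected number of visits to $s$ is $d^x[s]\ge\rho[s]$. Let $Q_i^x(s,a_i)$ be the value of playing $a_i$ once at $s$ and following $x$ otherwise, and let $\Adv_i^x(s,a_i)=Q_i^x(s,a_i)-V_i^x(s)$. We use two standard identities~\citep[Appendix B.2]{APFS24}. The first is $\partial V_i(x)/\partial x_i(a_i\mid s)=d^x[s]\,Q_i^x(s,a_i)$. The second is
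\begin{equation}\label{eq:pd}
V_i(y_i,x_{-i})-V_i(x)=\sum_{s}d^{y_i,x_{-i}}[s]\sum_{a_i}y_i(a_i\mid s)\,\Adv_i^x(s,a_i).
\end{equation}

\paragraph{Nash equilibrium} A profile $x$ is an $\epsilon$-NE if $V_i(y_i,x_{-i})-V_i(x)\le\epsilon$ for all $i$ and $y_i$. Applying~\eqref{eq:pd} to a deviation at one state shows that an $\epsilon$-NE satisfies
\begin{equation}\label{eq:local}
\rho[s]\,\Adv_i^x(s,a_i)\le\epsilon\qquad\text{for all } i,s,a_i.
\end{equation}
Thus $x$ is an exact NE if and only if no advantage is positive. In that case it is an equilibrium from every initial state.

\paragraph{Minty-type conditions} For weights $\lambda\in\R^n_{>0}$, let
\[
\Psi_\lambda(y,x)=\sum_{i=1}^n\lambda_i\bigl(V_i(y_i,x_{-i})-V_i(x)\bigr),
\]
and write $\Psi$ when all weights are $1$. For a distribution $\nu$ over profiles, let
\[
\Reg_i(\nu)=\max_{y_i}\E_{x\sim\nu}\bigl[V_i(y_i,x_{-i})-V_i(x)\bigr].
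\]

\begin{assumption}[Minty property of the values]\label{ass:minty}
There is a profile $y$ with $\Psi(y,x)\ge0$ for every profile $x$.
\end{assumption}

\begin{assumption}[Nonnegative weighted sum of regrets]\label{ass:regret}
There is $\lambda\in\R^n_{>0}$ such that $\sum_i\lambda_i\Reg_i(\nu)\ge0$ whenever $\nu$ is the uniform distribution on a finite sequence of profiles.
\end{assumption}

Assumption~\ref{ass:minty} is Assumption 4.1 of \citet{APFS24}. It implies Assumption~\ref{ass:regret} with unit weights, which is their Assumption 4.2 and the hypothesis of their main theorem (Theorem 4.7). Our algorithm needs only the weakest of these conditions, and our lower bound holds under the strongest.

\section{Exact Equilibria with a Single Controller}\label{sec:exact}

We assume that all rewards, transition probabilities and entries of $\rho$ are integer multiples of $1/M$ for some integer $M\le2^L$, where $L$ is known. A \emph{query} at a rational profile $x$ returns $d^x$ and the gradients $\nabla_{x_i}V_i(x)$. This is the feedback used by \citet{APFS24}, and it determines all advantages. For explicitly given games, a query can be answered in polynomial time by solving linear systems.

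\begin{theorem}\label{thm:exact}
There is a deterministic algorithm that, on any single-controller Markov game, uses $\poly(n,|\cS|,\sum_i|\cA_i|,L)$ time and queries, and returns either
\begin{enumerate}
\item an exact, rational, stationary Nash equilibrium; or
\item a rational distribution $\nu$ over polynomially many deterministic profiles such that $\Reg_i(\nu)\le0$ for every $i$, with strict inequality for some $i$.
\end{enumerate}
Under Assumption~\ref{ass:regret}, it always returns an equilibrium.
\end{theorem}

\paragraph{Proof sketch} If the controller's policy is replaced by its occupancy measure, each inequality $\Psi_\lambda(y,x)\ge0$ becomes linear in $y$. We run the ellipsoid method on these inequalities. We cannot test whether a candidate $y$ satisfies them all. But if $y$ is not an equilibrium, then a profitable deviation from $y$ is a profile $x$ whose inequality is violated. This idea of separating only non-equilibria is due to \citet{AFSZ25}. To obtain an exact answer, we round $x$ to a deterministic profile, as \citet{JLB15} did for correlated equilibria. All cuts then come from one polyhedron of small bit complexity. The rounding rests on the following lemma.

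\begin{lemma}\label{lem:round}
In a single-controller game, fix $\lambda$, profiles $y$ and $x$, a player $i$ and a state $s$. Let $x^a$ be $x$ with $x_i(\cdot\mid s)$ replaced by the pure action $a$. Then $\Psi_\lambda(y,x)$ is a convex combination of the numbers $\Psi_\lambda(y,x^a)$, $a\in\cA_i$.
\end{lemma}

Both proofs are in Appendix~\ref{app:exact}.

\section{Hardness Beyond a Single Controller}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There are constants $n_0$ and $\zeta_0>0$ and a polynomial $p$ for which the following problem is $\PPAD$-hard. Given a Markov game with $n_0$ players, two actions each, $\zeta\ge\zeta_0$ and $\min_s\rho[s]\ge1/p(|\cS|)$, which is promised to satisfy Assumption~\ref{ass:minty} with a deterministic profile $y$, compute a stationary $1/p(|\cS|)$-Nash equilibrium.
\end{theorem}

In these games every parameter in the bound of \citet{APFS24} is polynomially bounded. By their Lemma 4.6, the games also satisfy their visitation-weighted Minty inequality. The profile $y$ is itself an exact equilibrium: take $x=(x_i,y_{-i})$ in Assumption~\ref{ass:minty}. The reduction must therefore make $y$ satisfy a global inequality without knowing what $y$ is.

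We proceed in two steps. The first shows that a Minty game can enforce any family of constraints whose violations the players could repair, in aggregate, by switching to $y$. Below, for a function $f$ of the joint action, $f(\xi(s))$ denotes its expectation when the profile $\xi$ is played at $s$.

\begin{definition}[Test system]\label{def:tests}
A \emph{test system} consists of the following.
\begin{itemize}
\item A \emph{base chain}: states $\cS$, a set of \emph{agents} with actions $\{0,1\}$, a kernel $P_0$ with termination probability at least $2\zeta$, and a \emph{source} $\mu\in\R_{>0}^{\cS}$. For a profile $\xi$ of the agents, $d^\xi$ is the vector of expected visits when the initial mass is $\mu$.
\item A set of \emph{colors}. Color $\chi$ has a reward function $G_\chi(s,a)$, whose value function in the base chain is $\val^\xi_\chi\in\R^{\cS}$.
\item A set of \emph{tests}. Test $\tau$ has a color $\chi(\tau)$, a \emph{site} $t_\tau\in\cS$, a \emph{probe} $p_\tau\in\R^{\cS}$, a \emph{local term} $f_\tau(a)$, and a \emph{stake} $R_{i\tau}(a)$ for each agent $i$. Tests of the same color have distinct sites.
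\end{itemize}
Let $U_{i\tau}(\xi)=d^\xi[t_\tau]\,R_{i\tau}(\xi(t_\tau))$. The \emph{reading} and the \emph{gain} of $\tau$ are
\[
q_\tau(\xi)=f_\tau(\xi(t_\tau))+\langle p_\tau,\val^\xi_{\chi(\tau)}\rangle,
\qquad
h_\tau(y,\xi)=\sum_i\bigl(U_{i\tau}(y_i,\xi_{-i})-U_{i\tau}(\xi)\bigr).
\]
A profile $y$ is \emph{$\eta$-valid} if $h_\tau(y,\xi)\ge d^\xi[t_\tau]\,(q_\tau(\xi)-\eta)$ for all $\tau$ and $\xi$. The system is \emph{$B$-bounded} if $B$ bounds $|\cS|$ and all of $\mu[s]$, $1/\mu[s]$, $\|p_\tau\|_1$, $|G_\chi|$, $|f_\tau|$ and $|R_{i\tau}|$.
\end{definition}

\begin{lemma}[Enforcement]\label{lem:enforce}
Fix $\zeta,\eta>0$ and the numbers of agents and colors. From a $B$-bounded test system one can construct in polynomial time a Markov game on $\cS$ and a number $\epsilon\ge1/\poly(B)$ as follows. The players are the agents and the colors, each has two actions, the termination probability is at least $\zeta$, and $\rho\propto\mu$. If $y$ is $\eta$-valid, then
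\begin{enumerate}
\item Assumption~\ref{ass:minty} holds for the profile in which the agents play $y$ and the colors always play $0$; and
\item in every $\epsilon$-NE, the agents' profile $\xi$ satisfies $q_\tau(\xi)\le3\eta$ for all $\tau$.
\end{enumerate}
\end{lemma}

The second step encodes the $\PPAD$-complete problem \PC{} \citep{DFHM24}, recalled in Appendix~\ref{app:prels}.

\begin{lemma}[Encoding]\label{lem:encode}
There are constants $\zeta,\eta>0$ and a polynomial-time map from \PC{} instances with $N$ nodes to $\poly(N)$-bounded test systems, with $|\cS|\ge N$ and fixed numbers of agents and colors, such that
\begin{enumerate}
\item some deterministic profile is $\eta$-valid; and
\item from any $\xi$ with $q_\tau(\xi)\le3\eta$ for all $\tau$, a solution of the instance can be computed in polynomial time.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:hard} follows by applying Lemma~\ref{lem:enforce} to the test system of Lemma~\ref{lem:encode}. Both lemmas are proved in Appendix~\ref{app:hard}.

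\paragraph{Proof sketch of Lemma~\ref{lem:encode}} Probability mass circulates through the circuit carrying a bit $b$. A node's signal is the fraction of its mass that carries $1$. To apply a threshold to this signal, we want $k$ agents to play independent samples of $b$ at a state that does not reveal $b$.

Each agent first announces a \emph{key}, and the mass moves on only if the keys alternate in a pattern determined by $b$. An agent that always uses the same key can infer $b$ from the fact that the mass moved on. A test may therefore demand that it play each bit with the right frequency. If instead all keys are random with a common bias, the two patterns are equally likely, as in the coin of \citet{vN51}. The same test then forces the agents to play independent samples of the signal, and the chain solves the circuit.

It remains to prevent the agents from using fixed keys unless they have already found a solution. We write the circuit's constraints as a CNF formula, which is satisfiable because \PC{} is total, and we build one copy of the chain for each bit of the formula. Further tests tie the keys of a copy to its bit, and impose the linear relaxation of each clause. A satisfying assignment gives a valid deterministic profile. Conversely, in a profile that passes all tests, either every bit is nearly integral and the rounded bits satisfy the formula, or some bit is fractional and its copy solves the circuit.

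\paragraph{Equilibrium collapse} Zero-sum polymatrix Markov games with a single controller exhibit equilibrium collapse (Appendix~\ref{app:prels}). This does not place them within the scope of Theorem~\ref{thm:exact}.

\begin{proposition}\label{prop:collapse}
Consider three-player zero-sum polymatrix Markov games with a single controller.
\begin{enumerate}
\item One such game, with one state, violates Assumption~\ref{ass:regret}.
\item Computing a stationary $(10^{-6}/|\cS|)$-NE in such games is $\PPAD$-hard, even with two actions per player, $\zeta\ge0.99$ and uniform $\rho$.
\end{enumerate}
\end{proposition}

The first part contradicts Propositions 4.3 and 4.5 of \citet{APFS24}. The second contradicts their informal Theorem 1.1, unless $\PPAD$ has polynomial-time algorithms. Their argument treats a mixture of stationary profiles as a stationary correlated policy. The former is sampled once per trajectory and the latter at every step, so their values can differ. Our proof of the second part is a short adaptation of the gadget of \citet{FKPP26}.

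\section{Further Related Work}

The closest algorithmic work is that of \citet{AFSZ25}. They solve Lipschitz variational inequalities under the Minty condition in time polynomial in the dimension and $\log(1/\epsilon)$, or else certify that the condition fails. They also allow unknown weights in order to cover harmonic games. After the change of variables of Section~\ref{sec:exact}, their method would give a logarithmic dependence on $1/\epsilon$ in our setting. What Theorem~\ref{thm:exact} adds to this is exactness. Extracting a distribution from an infeasible run of the ellipsoid method goes back to \citet{PR08}. Rational equilibria of two-player single-controller games go back to \citet{PR81}, whereas three-player turn-based games can have only irrational ones~\citep{HN25}.

On the negative side, stationary coarse correlated equilibria are $\PPAD$-hard in turn-based games~\citep{DGZ23,JMS23} and in two-player general-sum games with a single controller~\citep{FKPP26}. For zero-sum polymatrix Markov games, \citet{KP23} and \citet{PZO23} proved equilibrium collapse and computed nonstationary equilibria. \citet{PZO23} also proved hardness of stationary equilibria when control is shared. To our knowledge, no earlier lower bound for stationary equilibria holds under Assumption~\ref{ass:minty} or Assumption~\ref{ass:regret}.

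\section{Conclusions and Future Work}

With a single controller, a nonnegative sum of regrets makes exact stationary equilibria computable in polynomial time. With arbitrary transitions, even the pointwise Minty property leaves approximate equilibria $\PPAD$-hard.

We have not located the boundary between these cases. Our reduction uses a very large constant number of controllers, and the case of two is open. We also do not know whether a decentralized gradient method can achieve a logarithmic dependence on $1/\epsilon$ under the hypotheses of Theorem~\ref{thm:exact}.

\appendix

\section{Additional Preliminaries}\label{app:prels}

\paragraph{The ellipsoid method} We use Theorem 6.4.1 of \citet{GLS88}. Let $\cK\subseteq\R^m$ be defined by rational inequalities, each of encoding length at most $\varphi$. Given $m$, $\varphi$ and a strong separation oracle for $\cK$, a deterministic algorithm finds a point of $\cK$, or correctly declares $\cK$ empty, in oracle-polynomial time.

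\paragraph{Pure circuits} An instance of \PC{} has $N$ nodes, each the output of exactly one gate. A solution assigns each node a value in $\{0,1,\bot\}$ so that every gate is satisfied.
\begin{itemize}
\item A NOR gate has two inputs. Its output must be $1$ if both inputs are $0$, and $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal it.
\end{itemize}
A solution always exists, and finding one is $\PPAD$-complete~\citep[Theorem 2.1]{DFHM24}. We may assume that each node is an input of at most one gate. To arrange this, distribute each node through a binary tree of PURIFY gates; a solution of the new instance restricts to a solution of the old one.

\paragraph{Threshold form} Give each node $v$ two \emph{slots} $u_1(v),u_2(v)$, a threshold $\theta_v$, and a step function $T_v:\R\to\{0,1\}$. If $v$ is the output of a NOR gate, the slots hold the two inputs, $\theta_v=1/4$, and $T_v(r)=\one[r<\theta_v]$. If $v$ is an output of a PURIFY gate, both slots hold the input and $T_v(r)=\one[r>\theta_v]$. Here $\theta_v=1/4$ for the first output and $\theta_v=3/4$ for the second. Each node fills at most four slots.

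For $o\in[0,1]^N$, put $\bar o_v=(o_{u_1(v)}+o_{u_2(v)})/2$. Call $o$ a \emph{threshold solution} if, for every $v$,
\begin{equation}\label{eq:threshold}
|\bar o_v-\theta_v|\ge0.15\quad\Longrightarrow\quad|o_v-T_v(\bar o_v)|\le0.1.
\end{equation}
Reading $[0,0.1]$ as $0$, $[0.9,1]$ as $1$ and everything else as $\bot$ turns a threshold solution into a solution of the instance. Indeed, at a NOR gate, two inputs $0$ give $\bar o_v\le0.1$ and one input $1$ gives $\bar o_v\ge0.45$. At a PURIFY gate, an input in $\{0,1\}$ is copied to both outputs. Any input is at least $0.4$ or at most $0.6$, so the first output is $1$ or the second is $0$.

\paragraph{Polymatrix games and collapse} A Markov game is \emph{zero-sum polymatrix} if $R_i(s,a)=\sum_{i'\ne i}R_{ii'}(s,a_i,a_{i'})$ and $\sum_iR_i(s,a)=0$. A game exhibits \emph{equilibrium collapse} if there is a constant $C$ with the following property. Whenever the players' best-response gaps under a stationary correlated policy sum to at most $\epsilon$, its marginals form a $C\epsilon$-NE.

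Zero-sum polymatrix games with a single controller have this property with $C=1$~\citep{KP23,PZO23}. Best-response values depend only on the marginals, and the players' values sum to zero under any policy. Passing to the marginals thus preserves the sum of the gaps, and at a product profile each gap is nonnegative.

\section{Omitted Proofs}

\subsection{Proofs from Section~\ref{sec:exact}}\label{app:exact}

Let $z_1(x_1)[s,a]=d^x[s]\,x_1(a\mid s)$ be the controller's occupancy measure, which depends only on $x_1$. The map $z_1$ is a bijection from policies onto
\[
\cZ_1=\Bigl\{z\ge0:\ \sum_az[s',a]-\sum_{s,a}P(s'\mid s,a)\,z[s,a]=\rho[s']\ \text{ for all }s'\Bigr\},
\]
and its inverse normalizes $z[s,\cdot]$ at each state~\citep[Section 6.9]{Puterman94}. For $i\ge2$, put $z_i(x_i)=x_i$ and $\cZ_i=\Delta(\cA_i)^{\cS}$.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For every player $j$,
\[
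V_j(x)=\sum_{s',a_1}z_1(x_1)[s',a_1]\ \E_{a_{-1}\sim x_{-1}(s')}R_j(s',a_1,a_{-1}).
\]
Hence $\Psi_\lambda(y,x)$ is affine in $z_1(x_1)$, and affine in $x_i(\cdot\mid s)$ for each $i\ge2$. This settles the case $i\ge2$.

For $i=1$, take a probability vector $c_a\propto x_1(a\mid s)/d^{x^a}[s]$. The point $\sum_ac_az_1(x_1^a)$ lies in $\cZ_1$. At $s$, its entry for $a$ is $c_ad^{x^a}[s]\propto x_1(a\mid s)$. At any other state $s'$, every summand is proportional to $x_1(\cdot\mid s')$. The point therefore equals $z_1(x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Finding $\cZ_1$.} The kernel need not be given. The equations defining $\cZ_1$ have rank $|\cS|$, so their solution space has dimension $|\cS|(|\cA_1|-1)$. Query the policy that always plays a fixed action $a^0$, and every deterministic policy that differs from it at exactly one state. Each pair $(s,a)$ with $a\ne a^0$ has positive occupancy under exactly one of these policies. Their occupancy measures are therefore affinely independent and span the solution space. Linear algebra recovers equations for it of polynomial length.

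\emph{The polyhedron.} For a profile $x$, let $g_1^x[s,a]=\Adv_1^x(s,a)$, and let $g_i^x[s,a]=d^x[s]\Adv_i^x(s,a)$ for $i\ge2$. One query gives $g^x$. Deviations of players $i\ge2$ do not change $d^x$, so~\eqref{eq:pd} gives, for every $i$,
\[
V_i(y_i,x_{-i})-V_i(x)=\langle z_i(y_i),g_i^x\rangle .
\]
Let $\cK_0=\{(\lambda_i,\hat z_i)_{i\in[n]}:\lambda_i\ge1,\ \hat z_i\in\lambda_i\cZ_i\}$, an explicit nonempty polyhedron. Its points correspond to pairs $(\lambda,y)$ through $\hat z_i=\lambda_iz_i(y_i)$, and then $\sum_i\langle\hat z_i,g_i^x\rangle=\Psi_\lambda(y,x)$. Let $\cK$ be the set of points of $\cK_0$ that satisfy
\begin{equation}\label{eq:cut}
\sum_i\langle\hat z_i,g_i^x\rangle\ge0
\end{equation}
for every deterministic profile $x$. For such $x$, the vector $g^x$ is obtained by solving linear systems in the data of the game. So all inequalities defining $\cK$ have encoding length at most some $\varphi=\poly(n,|\cS|,\sum_i|\cA_i|,L)$.

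\emph{The separation procedure.} Given a rational point outside $\cK_0$, return a violated constraint. Given a point of $\cK_0$, compute $(\lambda,y)$ and query $y$. If no advantage is positive, stop and output $y$.

Otherwise $\Adv_i^y(s,a)>0$ for some $i,s,a$. Let $x$ be $y$ with player $i$ switched to $a$ at $s$. The terms of all other players vanish, so
\[
\Psi_\lambda(y,x)=\lambda_i\bigl(V_i(y)-V_i(x)\bigr)<0 .
\]
Now go through all pairs of a player and a state. At each pair, replace the mixed action in $x$ by a pure action that minimizes $\Psi_\lambda(y,x)$. By Lemma~\ref{lem:round} this never increases the value. After $|\cS|\sum_i|\cA_i|$ queries we have a deterministic $x$ whose inequality~\eqref{eq:cut} is violated, and we return that inequality.

\emph{Termination.} Run the ellipsoid method for $\cK$ with this procedure. Until the procedure stops, its answers are those of a strong separation oracle for $\cK$, so the run takes polynomial time. If the method returns a point of $\cK$, call the procedure on that point. No violated inequality exists, so it outputs an equilibrium.

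The remaining case is that the method declares $\cK$ empty, after receiving inequalities~\eqref{eq:cut} for profiles $x^1,\dots,x^T$. Let $\cK'$ be defined by $\cK_0$ and these $T$ inequalities. The same answers are valid for $\cK'$, with the same $\varphi$, so $\cK'$ is empty too. By Farkas' lemma, there is a probability vector $\nu$ on $x^1,\dots,x^T$ with $\E_{x\sim\nu}\Psi_\lambda(y,x)<0$ for all $y$ and all $\lambda\ge1$. Linear programming finds a rational one. Maximizing over $y$ gives $\sum_i\lambda_i\Reg_i(\nu)<0$ for all $\lambda\ge1$. Letting one weight tend to infinity shows that every regret is nonpositive, and taking unit weights shows that one is negative.

Such a $\nu$ is the uniform distribution on a finite sequence with repetitions. It violates Assumption~\ref{ass:regret} for every choice of weights, so under that assumption this case cannot occur.
\end{proof}

\subsection{Proofs from Section~\ref{sec:hard}}\label{app:hard}

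\begin{proof}[Proof of Lemma~\ref{lem:enforce}]
We work with initial mass $\mu$ and unnormalized rewards. Dividing $\mu$ by $\|\mu\|_1$, and all rewards by one common bound, rescales every value by the same factor $1/\poly(B)$ at the end.

\emph{The game.} Let $\delta$ be a small inverse polynomial in $B$. Write $a$ for the agents' joint action and $c_\chi\in\{0,1\}$ for the action of color $\chi$. Split $p_\tau=p_\tau^+-p_\tau^-$ into its positive and negative parts. The transition probabilities at $s$ are
\[
P_0(\cdot\mid s,a)+\delta\sum_{\tau:\,t_\tau=s}\bigl(c_{\chi(\tau)}\,p_\tau^++(1-c_{\chi(\tau)})\,p_\tau^-\bigr).
\]
For small $\delta$ the termination probability is at least $\zeta$. Agent $i$ and color $\chi$ receive, respectively,
\[
\sum_{\tau:\,t_\tau=s}c_{\chi(\tau)}R_{i\tau}(a)
\qquad\text{and}\qquad
\frac{G_\chi(s,a)}{\delta}+\sum_{\tau:\,t_\tau=s,\ \chi(\tau)=\chi}c_\chi\,\bigl(f_\tau(a)-2\eta\bigr).
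\]

Let $x$ be any profile, $\xi$ its restriction to the agents, and $c_\tau$ the probability that color $\chi(\tau)$ plays $1$ at $t_\tau$. Write $\tilde O(\delta)$ for a quantity bounded in absolute value by $\delta\cdot\poly(B)$, uniformly in $x$ and $\delta$. Each row of the kernel differs from that of $P_0$ by $\tilde O(\delta)$ in $\ell_1$, and both kernels terminate with probability at least $\zeta$. The resolvent identity thus gives
\[
d^x[s]=d^\xi[s]+\tilde O(\delta),\qquad\delta\,V_\chi^x(s)=\val^\xi_\chi(s)+\tilde O(\delta).
\]

\emph{The Minty inequality.} Let $\hat y$ be the profile in part 1. Agent $i$ has value $\sum_\tau c_\tau(U_{i\tau}(\xi)+\tilde O(\delta))$, and the same formula holds after it deviates to $y_i$. The agents therefore contribute $\sum_\tau c_\tau(h_\tau(y,\xi)+\tilde O(\delta))$ to $\Psi(\hat y,x)$.

The action of a color matters only at the sites of its own tests. For $\chi=\chi(\tau)$,
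\[
\Delta_\tau:=Q^x_\chi(t_\tau,1)-Q^x_\chi(t_\tau,0)
=f_\tau(\xi(t_\tau))-2\eta+\delta\langle p_\tau,V^x_\chi\rangle
=q_\tau(\xi)-2\eta+\tilde O(\delta).
\]
The advantage of action $0$ at $t_\tau$ is $-c_\tau\Delta_\tau$. By~\eqref{eq:pd}, the colors contribute
\[
-\sum_\tau c_\tau\bigl(d^\xi[t_\tau](q_\tau(\xi)-2\eta)+\tilde O(\delta)\bigr).
\]
Every error term carries a factor $c_\tau$. Since $y$ is $\eta$-valid and $d^\xi[t_\tau]\ge1/B$, for small enough $\delta$ we obtain
\[
\Psi(\hat y,x)\ge\sum_\tau c_\tau\bigl(\eta\,d^\xi[t_\tau]-\tilde O(\delta)\bigr)\ge\frac{\eta}{2B}\sum_\tau c_\tau\ge0 .
\]
This proves part 1.

\emph{Equilibria.} If $x$ is an $\epsilon$-NE, then $\Psi(\hat y,x)\le n\epsilon$. For a small enough inverse-polynomial $\epsilon$, the last display gives $c_\tau\le1/2$ for all $\tau$. By~\eqref{eq:local}, $\mu[t_\tau](1-c_\tau)\Delta_\tau\le\epsilon$, so $\Delta_\tau\le2B\epsilon$. Hence $q_\tau(\xi)\le2\eta+2B\epsilon+\tilde O(\delta)\le3\eta$.
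\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
Set $k=4000$. The other parameters are chosen in this order: small rational constants $\zeta$ and $\eta$; large integer constants $r_1$, $r_2$ and $W$; and a small inverse polynomial $\kappa\le\eta$ in $N$. The constants hidden in $O(\cdot)$ depend only on $k$. Distances refer to the undirected graph joining each node $v$ to $u_1(v)$ and $u_2(v)$, which has degree at most $6$. The symbol $\oplus$ denotes addition modulo $2$.

Encode each node's value by two bits: $00$ for $0$, $11$ for $1$, and the other two strings for $\bot$. Each gate constrains six bits. The solutions of the instance are thus the satisfying assignments of a CNF formula with $2N$ bits and $O(N)$ clauses, each on at most six distinct bits. Fix a satisfying assignment $\sigma$. It is used only in the analysis.

\medskip\noindent\textbf{Step 1: the base chain.}
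The agents are a \emph{master} and \emph{workers} $(w,i)$, for $w\in[W]$ and $i\in[k]$. There is a state $s_j$ for each bit $j$ and a sink $t_C$ for each clause $C$. For each bit $j$, node $v$ and $w\in[W]$, there are
\begin{itemize}
\item two \emph{key states} $g_{jvwb}$, for $b\in\{0,1\}$;
\item a \emph{decoding state} $e_{jvw}$; and
\item sinks $t_{jvwib}$, for $i\in[k]$ and $b\in\{0,1\}$.
\end{itemize}
The key and decoding states with given $(j,v)$ form a \emph{block}, and the blocks with given $j$ form \emph{copy} $j$. The source $\mu$ is $3/W$ on key states, $\eta/W$ on decoding states, and $1$ elsewhere.

The transitions are as follows. All remaining probability terminates, and sinks always terminate.
\begin{itemize}
\item \emph{From $s_j$.} If the master plays $1$, move to each state $s$ of copy $j$ with probability $\kappa\mu[s]$. Also, for each clause $C$ that is satisfied by setting bit $j$ to the master's action, move to $t_C$ with probability $\kappa$.
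\item \emph{From $g_{jvwb}$.} The visit is \emph{accepted} if worker $(w,i)$ plays $b\oplus i$ for every $i\in[k]$. With probability $1-3\zeta$, move to $e_{jvw}$ if it is accepted, and otherwise to $g_{jvw'b}$ with $w'$ uniform. For each $i$, move to $t_{jvwib}$ with probability $\frac{\zeta}{k}\bigl(1-(1-3\zeta)\one[\text{accepted}]\bigr)$.
\item \emph{From $e_{jvw}$.} Let $a_i$ be the action of worker $(w,i)$. The \emph{output} is
\[
b=T_v\Bigl(\frac4k\sum_{i=1}^ka_i-\frac32\Bigr).
\]
For each slot filled by $v$, say a slot of node $v'$, move with probability $1/8$ to $g_{jv'w'b}$ with $w'$ uniform. For each $i$, move to $t_{jvwia_i}$ with probability $\zeta/k$.
\end{itemize}
For small $\zeta$ and $\kappa$, every termination probability is at least $2\zeta$.

The profile $y$ is deterministic. The master plays $\sigma_j$ at $s_j$. Worker $(w,i)$ plays $\sigma_j$ at the key states of copy $j$, and $\sigma_j\oplus i$ at its decoding states. All other actions are $0$.

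\medskip\noindent\textbf{Step 2: estimates valid for every profile.}
Fix $\xi$ and write $d=d^\xi$. Let $m_j(\beta)$ be the probability that the master plays $\beta$ at $s_j$, and let $m_j=m_j(1)$. Now fix a copy $j$ and drop it from the indices of states. Put $\omega=1+\kappa m_j$. Since $d[s_j]=1$, the visits in copy $j$ are those generated by $\omega$ times the restriction of $\mu$ to that copy.

All arrivals at key states are uniform over $w$, so $D_{vb}:=W\,d[g_{vwb}]$ does not depend on $w$. Let $\alpha_{vwb}$ be the acceptance probability at $g_{vwb}$. Then
\begin{equation}\label{eq:E}
E_{vw}:=W\,d[e_{vw}]=\omega\eta+(1-3\zeta)\sum_b\alpha_{vwb}D_{vb}.
\end{equation}

Consider any nonnegative source $\nu$ on copy $j$, with mass $\nu_v$ in block $v$. Let $X_v$ be the expected number of \emph{entries} into block $v$, meaning $\nu_v$ plus the arrivals from decoding states. Before leaving the block, an entry produces at most one visit to a decoding state and, in expectation, at most $1/(3\zeta)$ visits to key states. Hence
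\[
X_v\le\nu_v+\tfrac18\bigl(X_{u_1(v)}+X_{u_2(v)}\bigr).
\]
Moreover, an entry produces in expectation at most $1/2$ of a next entry, and only in an adjacent block. These two observations give:
\begin{enumerate}
\item[(a)] $X_v\le\frac43\max_{v'}\nu_{v'}$;
\item[(b)] if $\nu$ vanishes within distance $r$ of $v$, then $X_v\le4^{-r}\cdot\frac43\max_{v'}\nu_{v'}$;
\item[(c)] the blocks at distance at least $r$ from the support of $\nu$ have at most $2^{1-r}\|\nu\|_1$ entries in total.
\end{enumerate}
For the actual source, (a) gives $X_v\le9$. Thus $3\le D_{vb}\le3/\zeta$ and $E_{vw}=O(1/\zeta)$.

Now let $\xi'$ differ from $\xi$ only in the policy of one worker $(w,i)$, and mark its quantities with primes. We claim that
\begin{equation}\label{eq:stable}
|D'_{vb}-D_{vb}|=O\bigl(1/(\zeta^2W)\bigr).
\end{equation}
Let $P$ and $P'$ be the two transition matrices restricted to copy $j$. On that copy,
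\[
d'-d=(I-P'^{\top})^{-1}(P'-P)^{\top}d .
\]
The matrices differ only in the rows $g_{vwb}$ and $e_{vw}$ with this $w$. In each block, these states have $O(1/(\zeta W))$ visits. A block receives mass only from itself and from its two slots. So the entrywise absolute value of $(P'-P)^\top d$ is a source of mass $O(1/(\zeta W))$ per block. By (a), it generates $O(1/(\zeta^2W))$ visits to the key states of each block under $\xi'$. This proves~\eqref{eq:stable}.

\medskip\noindent\textbf{Step 3: the tests, and validity of $y$.}
There are three kinds of tests. Stakes that are not mentioned are zero. The colors of the first two kinds all use the same reward function: the master's action at the states $s_j$, and zero elsewhere. Its value at $s_j$ is $m_j$.

\emph{Clause tests.} There is one for each clause $C$, all of one color. The site is $t_C$ and the master's stake is $1/\kappa$. Let $\Lambda_C(\xi)$ be the sum of $m_j(1)$ over the positive literals of $C$ and of $m_j(0)$ over its negative literals. The probe is $-1$ at $s_j$ for each positive literal and $+1$ for each negative one. The local term is $1$ minus the number of negative literals. The reading is then
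\[
q=1-\Lambda_C(\xi).
\]
Since $d[t_C]=1+\kappa\Lambda_C(\xi)$, the gain is $\Lambda_C(y)-\Lambda_C(\xi)\ge q$. Also $d[t_C](q-\eta)\le q-\eta+O(\kappa)\le q$, as validity requires.

\emph{Key tests.} There is one for each key state $g=g_{jvwb}$, each $i\in[k]$ and each $\beta\in\{0,1\}$. Its site is $g$ and its color is $(i,\beta)$. Worker $(w,i)$ has stake $\one[a_{(w,i)}=\beta]$, and the master has stake $(1-2\beta)/\kappa$. The probe is $2\beta-1$ at $s_j$, and the local term is $1-\beta-\one[a_{(w,i)}=\beta]$. The reading is then
\[
q=m_j(\beta)-\xi_{(w,i)}(\beta\mid g).
\]
When the worker deviates to $y$, it gains $d'[g]\,\one[\sigma_j=\beta]-d[g]\,\xi_{(w,i)}(\beta\mid g)$. When the master deviates, $d[g]$ changes by $\kappa(\sigma_j-m_j)\,d[g]/\omega$. So the master gains $-(\one[\sigma_j=\beta]-m_j(\beta))\,d[g]/\omega$. The two terms containing $\sigma_j$ nearly cancel. By~\eqref{eq:stable} and $d[g]\ge3/W$,
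\[
h\ge d[g]\,q-|d'[g]-d[g]|-\kappa\,d[g]
\ge d[g]\Bigl(q-O\bigl(1/(\zeta^2W)\bigr)-\kappa\Bigr)\ge d[g]\,(q-\eta)
\]
for large $W$ and small $\kappa$.

\emph{Decoding tests.} There is one for each sink $t=t_{jvwib}$. Its site is $t$, and worker $(w,i)$ has stake $kW/\zeta$. Define
\[
F=(1-3\zeta)\,\alpha_{vwb}D_{vb}-E_{vw}\,\xi_{(w,i)}(b\mid e_{vw}).
\]
Then $|F|=O(1/\zeta)$, and the transitions into $t$ give
\[
d[t]=1+\frac{\zeta}{kW}(D_{vb}-F)=1+O(1/W).
\]
After worker $(w,i)$ deviates to $y$, we have $F'\le0$. Indeed, if $\sigma_j\ne b\oplus i$, then $\alpha'_{vwb}=0$. Otherwise the worker plays $b$ at $e_{vw}$, and~\eqref{eq:E} gives $F'\le0$. By~\eqref{eq:stable},
\begin{equation}\label{eq:decgain}
h=(D'_{vb}-F')-(D_{vb}-F)\ge F-O\bigl(1/(\zeta^2W)\bigr).
\end{equation}

We next arrange that the reading is close to $F$. Greedily label the nodes with $7^{r_2}$ labels $\col(v)$, so that distinct nodes within distance $r_2$ get different labels. The test has color $(w,i,b,\col(v))$. For every copy $j'$ and every $v'$ with $\col(v')=\col(v)$, this color has reward
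\[
(1-3\zeta)\,W\,\one[\text{accepted}]\ \text{ at }g_{j'v'wb},
\qquad
-W\,\one[a_{(w,i)}=b]\ \text{ at }e_{j'v'w}.
\]
Its reward is zero elsewhere. The local term is zero. The probe $p$ is the restriction of $\mu$ to the blocks of copy $j$ within distance $r_1$ of $v$, so $\|p\|_1=O(7^{r_1})$.

Let $\mu^j$ be the restriction of $\mu$ to copy $j$. For a source $\nu$ on that copy, let $F_{v'}(\nu)$ be the expected reward of this color collected in block $v'$. It is linear in $\nu$, and
\[
F=\omega\,F_v(\mu^j),\qquad q=\sum_{v':\,\col(v')=\col(v)}F_{v'}(p).
\]
Suppose that $\nu\ge0$ vanishes on block $v'$. Then the visits to the key states of that block are uniform over $w$. The positive and the negative part of the reward are each at most the total number of those visits, so $|F_{v'}(\nu)|\le X_{v'}/(3\zeta)$. Apply this with (b) to the source $\mu^j-p$ at $v$. Apply it with (c) to the source $p$ at the other nodes labeled $\col(v)$, which lie at distance more than $r_2-r_1$ from the support of $p$. We obtain
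\begin{equation}\label{eq:read}
|q-F|=O\Bigl(\frac{\kappa+4^{-r_1}+7^{r_1}2^{r_1-r_2}}{\zeta}\Bigr)\le\frac\eta4
\end{equation}
by the choice of $r_1$, then $r_2$, and $\kappa$. Consequently $d[t](q-\eta)\le F-3\eta/4+O(1/(\zeta W))$. By~\eqref{eq:decgain}, this is at most $h$ for large $W$.

So $y$ is $\eta$-valid. Tests of one color have distinct sites, the numbers of agents and colors are constants, and the system is $\poly(N)$-bounded. The construction does not use $\sigma$. This proves part 1.

\medskip\noindent\textbf{Step 4: recovering a solution.}
Suppose that all readings are at most $3\eta$.

First assume that no $m_j$ lies in $(0.1,0.9)$. Each clause has $\Lambda_C\ge1-3\eta>0.6$ and at most six literals. So one of its literals has probability greater than $0.1$, and hence at least $0.9$. Rounding the $m_j$ therefore satisfies the formula and gives a solution.

Otherwise fix $j$ with $m_j\in(0.1,0.9)$, and work in copy $j$. The key tests for both values of $\beta$ give $|\xi_{(w,i)}(1\mid g_{vwb})-m_j|\le3\eta$. For either $b$, acceptance requires $k/2$ workers to play $1$ and $k/2$ to play $0$. Hence
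\[
\alpha_{vwb}=\alpha^*+O(\eta),\qquad\text{where }\alpha^*=\bigl(m_j(1-m_j)\bigr)^{k/2}\ge0.3^k.
\]
Let $I_{vb}\le9$ be the expected number of entries into block $v$ at key states with bit $b$. With $\avg_w$ denoting the average over $w\in[W]$,
\begin{align}
I_{vb}&=3\omega+\frac18\sum_{l=1}^2\avg_w\Bigl(E_{u_l(v)w}\,\Pr[\text{the output at }e_{u_l(v)w}\text{ is }b]\Bigr),\label{eq:I}\\
D_{vb}&=\frac{I_{vb}}{3\zeta+(1-3\zeta)\avg_w\alpha_{vwb}}.\notag
\end{align}
Since $\alpha^*$ is bounded below in terms of $k$ alone,
\begin{equation}\label{eq:acc}
(1-3\zeta)\,\alpha_{vwb}D_{vb}=I_{vb}+O(\zeta+\eta)\qquad\text{for all }v,w,b.
\end{equation}
Substituting this in~\eqref{eq:E} and summing~\eqref{eq:I} over $b$ gives
\[
E_{vw}=6+\frac18\sum_{l=1}^2\avg_{w'}E_{u_l(v)w'}+O(\zeta+\eta).
\]
Thus $\max|E_{vw}-8|\le\frac14\max|E_{vw}-8|+O(\zeta+\eta)$, and so $E_{vw}=8+O(\zeta+\eta)$.

Define $o_v=\avg_w\Pr[\text{the output at }e_{vw}\text{ is }1]$, which is computable from $\xi$. By~\eqref{eq:I},
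\[
I_{v1}=3+2\bar o_v+O(\zeta+\eta),\qquad I_{v0}=5-2\bar o_v+O(\zeta+\eta).
\]
By~\eqref{eq:read}, every decoding test has $F\le4\eta$. With~\eqref{eq:acc}, this gives $8\,\xi_{(w,i)}(b\mid e_{vw})\ge I_{vb}-O(\zeta+\eta)$ for both values of $b$. The two probabilities sum to $1$, so
\[
\xi_{(w,i)}(1\mid e_{vw})=\frac{3+2\bar o_v}{8}+O(\zeta+\eta).
\]
The workers randomize independently. Hence at $e_{vw}$ the variable $Y=\frac4k\sum_ia_i-\frac32$ has mean $\bar o_v+O(\zeta+\eta)$ and variance at most $4/k$. Choose $\zeta$ and $\eta$ so that this error in the mean is less than $0.05$. If $|\bar o_v-\theta_v|\ge0.15$, Chebyshev's inequality gives
\[
\Pr[T_v(Y)\ne T_v(\bar o_v)]\le\frac{4/k}{0.1^2}=0.1 .
\]
Averaging over $w$ gives~\eqref{eq:threshold}. So $o$ is a threshold solution, which proves part 2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Players $1$ and $2$ choose bits $a$ and $b$, and the action of player $3$ has no effect. In both constructions, $R_1$ and $R_2$ depend only on $(a,b)$, while $R_3$ is a function of $a$ plus a function of $b$. The three rewards sum to zero, so the games are zero-sum polymatrix.

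\emph{Part 1.} There is one state. The game continues with probability $1/2$ if $a=1$, and terminates if $a=0$. Let
\[
R_2=\tfrac14\one[a=b],\qquad R_3=-\tfrac34(2b-1),\qquad R_1=-R_2-R_3 .
\]
The values $(V_1,V_2)$ of the pure profiles are
\[
\begin{array}{c|cc}
 & b=0 & b=1\\\hline
a=0 & (-1,\ 1/4) & (3/4,\ 0)\\
a=1 & (-3/2,\ 0) & (1,\ 1/2)
\end{array}
\]
By the proof of Lemma~\ref{lem:round}, a properly mixed action has a value strictly between those of the two pure actions. So at each of $(0,0)$ and $(1,1)$, players $1$ and $2$ are playing their unique best responses. Let $\nu$ be uniform on these two profiles. Any policy of player $1$ or $2$ gains nothing at either profile and strictly loses at one of them. By compactness, $\Reg_1(\nu)$ and $\Reg_2(\nu)$ are negative, while $\Reg_3(\nu)=0$. Assumption~\ref{ass:regret} therefore fails for all weights.

\emph{Part 2.} As in \citet{FKPP26}, the controller is paid the second player's bit, and the second player wants to copy the controller. The states are the $N$ nodes of a \PC{} instance. At $v$, call the action $a=T_v(1)$ \emph{active}. After the active action, the game moves to the node in each of the two slots of $v$ with probability $1/200$. Otherwise it terminates. Let
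\[
R_2=10^{-4}\,\one[a=b],\qquad
R_3=-b+10^{-2}\,\theta_v\,\one[a\text{ is active}],\qquad
R_1=-R_2-R_3 .
\]
Let $x$ be a $(10^{-6}/N)$-NE, and let $o_v=x_2(1\mid v)$. All values are at most $1/0.99$ in absolute value, so $|V_1^x(v)-o_v|\le0.03$. The $Q$-value of the controller's active action at $v$ exceeds that of its other action by
\[
10^{-2}\Bigl(\tfrac12\bigl(V_1^x(u_1(v))+V_1^x(u_2(v))\bigr)-\theta_v\Bigr),
\]
up to an error of at most $10^{-4}$.

Suppose that $|\bar o_v-\theta_v|\ge0.15$. Then the controller prefers the action $T_v(\bar o_v)$ by at least $10^{-3}$. By~\eqref{eq:local}, it plays the other action with probability at most $10^{-3}$. Player $2$ then prefers $T_v(\bar o_v)$ by at least $10^{-4}/2$. By~\eqref{eq:local} again, it plays the other action with probability at most $0.02$. Hence $o$ is a threshold solution.
\end{proof}

\end{document}
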